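\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\A}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Secondary terms in even characteristic]{Secondary terms in the average of quadratic $L$-functions in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38, 11M32, 11R29, 11R58}
\keywords{$L$-functions, class numbers, quadratic function fields}

\begin{abstract}
Let $q$ be a power of $2$. We sum $L(s,\chi_u)$ over the separable quadratic extensions of $\bF_q(T)$ of genus $g$ with prescribed behaviour at infinity. For every $s$ with $\sigma={\rm Re}(s)\ge\frac12$ we obtain an asymptotic expansion with error $O(q^{(\theta+\ep)g})$, where $\theta=\max\{\frac56-\sigma,\frac47(1-\sigma),0\}$. In the theorem of Bae and Jung the corresponding exponent is at least $\frac32$. At $s=\frac12$ there are secondary terms of orders $gq^{2g/3}$ and $g^2q^{2g/5}$, and the error is $O(q^{g/3+\ep g})$. At $s=1$, and hence for class numbers, there are infinitely many explicit nonzero secondary terms. The results hold for odd $q$ as well.
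\end{abstract}
\maketitle

\section{Introduction}
The averaging of quadratic $L$-functions began with the conjectures of Gauss on class numbers, which concern the point $s=1$. The mean value at $s=\frac12$ over fundamental discriminants is due to Jutila \cite{Ju81}. Goldfeld and Hoffstein \cite{GH85} connected such averages with a Dirichlet series in two variables.

Let $k=\bF_q(T)$, first with $q$ odd. Hoffstein and Rosen \cite{HR92} treated the first moment for general $s$, and Andrade and Keating \cite{AK12} gave an elementary treatment at $s=\frac12$, where the main term for genus $g$ has order $gq^{2g}$. Florea \cite{Fl17} discovered a second term of order $gq^{2g/3}$ and bounded the remainder by $O(q^{g/2+\ep g})$. Jung \cite{Ju26a,Ju26b} recently showed that the second term depends on $g$ modulo $3$, and proved the formula for all odd $q$ with the same remainder. We know of no smaller remainder in the literature.

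For even $q$, Chen \cite{Ch08} averaged over quadratic orders, and Bae and Jung \cite{BJ} over quadratic fields. With $\sigma={\rm Re}(s)\ge\frac12$, the error in the main theorem of \cite{BJ} is
\[
O\big(g2^{g/2}q^{(2-\sigma)g}+gq^{3g/2}\big).
\]
A punctured neighbourhood of $s=\frac12$ is excluded there, and for real fields also one of $s=1$. For $q=2$ and $s=\frac12$ this error is as large as the main term.

In this paper we find the true order of that error and then expand it further. At $s=\frac12$ the remainder becomes $O(q^{g/3+\ep g})$, and for $\sigma\ge1$ it becomes $O(q^{\ep g})$. There is no restriction on $q$ or on $s$. In \S\ref{S5} we extend the results to odd $q$, where they improve those of \cite{Fl17,Ju26a,Ju26b}.

The proof has two parts. First, in characteristic $2$ the average of $\chi_u(f)$ is a sum over the divisors of the square root of the zero divisor of $df/f$. Passing to complementary divisors gives a functional equation, which takes the place of quadratic reciprocity and Poisson summation. Second, we regard the dual side of this equation as a twisted \emph{third} moment. We give its three $L$-functions independent variables and apply the functional equations again.

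Two ideas are borrowed. The use of the Riemann hypothesis on the dual side, where a chain of shifted $L$-functions appears, comes from Florea \cite{Fl17}. Continuation by functional equations and convexity is the method of multiple Dirichlet series; see Diaconu, Goldfeld and Hoffstein \cite{DGH} and, for sums over fundamental discriminants, \v Cech \cite{Ce}.

\section{Statement of results}
\subsection{Notation}
Until \S\ref{S5}, $q$ is a power of $2$. Let $\A=\bF_q[T]$ and $\zeta_\A(s)=(1-q^{1-s})^{-1}$. The letter $v$ denotes a place of $k$, possibly $\infty$, and $d_v$ is its degree. For a complex number $a$ we write
\[
a_v=a^{d_v},\qquad \zeta(a)=\prod_v(1-a_v)^{-1}=\frac1{(1-a)(1-qa)} .
\]
Thus $q_v$ is the norm of $v$. Capital letters with subscript $v$ denote arbitrary local data. Put
\[
{\rm P}(s)=\prod_{v\ne\infty}\Big(1-\frac{1}{q_v^{s}(q_v+1)}\Big).
\]
Extracting the factor $\zeta_\A(s+1)^{-1}$ continues ${\rm P}$ holomorphically to ${\rm Re}(s)>-1$ and shows that ${\rm P}(0)=0$. Implied constants may depend on $q$ and $\ep$, and on $s$ unless we say otherwise.

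\subsection{Quadratic function fields and their $L$-functions}
Fix $\xi\in\bF_q$ of absolute trace $1$. Let $\mc X$ be the additive group generated by $\xi$, the monomials $\alpha T^{2i-1}$, and the fractions $Q/P^{2i-1}$. Here $i\ge1$, $\alpha\in\bF_q$, $P$ is monic irreducible and $\deg Q<\deg P$. By \cite[Lemma 2.2]{BJ}, the equations $X^2+X=u$ with $0\ne u\in\mc X$ give each separable quadratic extension $K_u$ of $k$ exactly once.

If $u$ has a pole at $v$, write its order as $2e(u,v)-1$ and put $\chi_u(v)=0$. Otherwise put $e(u,v)=0$ and $\chi_u(v)=(-1)^{{\rm Tr}\,u(v)}$, where ${\rm Tr}$ is the trace to $\bF_2$. Let $n(u)=\sum_ve(u,v)d_v$. Then $n(u)=0$ only for $u=0,\xi$, and in all other cases $K_u$ has genus $n(u)-1$.

Throughout, $\mc H$ is one of the families $\mc I,\mc F,\mc F'$ of \cite{BJ}. They are defined by $\chi_u(\infty)=\kappa$ with $\kappa=0,1,-1$ respectively. For $n\ge1$ let $\mc H_n=\{u\in\mc H:n(u)=n\}$. By \cite[Lemma 2.3]{BJ},
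\[
\#\mc I_n=2(1-q^{-1})q^{2n-1},\qquad \#\mc F_n=\#\mc F'_n=(1-q^{-1})q^{2n}.
\]
For $u\in\mc H_n$ and $z=q^{-s}$, put
\[
\mc L^*(z,\chi_u)=\prod_v(1-\chi_u(v)z_v)^{-1},\qquad L(s,\chi_u)=(1-\kappa z)\mc L^*(z,\chi_u).
\]
The function $\mc L^*$ is a polynomial of degree $2n-2$. Its zeros lie on $|z|=q^{-1/2}$ by Weil's theorem (see \cite{Ro02}), and
\begin{equation}\label{FE}
\mc L^*(z,\chi_u)=(qz^2)^{n-1}\mc L^*(1/(qz),\chi_u).
\end{equation}

\subsection{Main results}
Let
\[
\Sigma(s,g)=\sum_{u\in\mc H_{g+1}}L(s,\chi_u),\qquad Z(z,w)=\sum_{g\ge0}\Sigma(s,g)w^{g+1}.
\]
Put $w_1=w$ and $w_2=qz^2w$. Let $\mc D$ be the set of $(z,w)\in\mathbb C^2$ with
\[
|w_1|,\ |w_2|<1,\qquad |w_1^5w_2^2|,\ |w_1^3w_2^3|,\ |w_1^2w_2^5|<q^{-2}.
\]
Let $\mc P$ consist of the monomials
\[
q^2w_1^{2j}w_2\ \ (j\ge0),\qquad q^2w_1^3w_2^2,\qquad q^3w_1^5w_2^3,\qquad q^3w_1^7w_2^3
\]
and those obtained from them by exchanging $w_1$ and $w_2$. Put $\Pi=\prod_{\pi\in\mc P}(1-\pi)$.

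\begin{thm}\label{cont}
The function $\Pi Z$ extends holomorphically to $\mc D$.
\end{thm}

To describe residues, let $\phi(r)=2(1-r^2)/q$ if $\kappa=0$, and $\phi(r)=(1+\kappa r)(1-\kappa/(qr))$ otherwise. Put
\begin{gather*}
\Gamma_v=1+\frac{z_v(q_vr_v-r_v^{-1})+z_v^2(r_v^2-1)}{q_v-r_v^2},\\
\Psi(z,r)=\frac{qr^2\phi(r)}{(1-qz^2)(1-qr^2)}\prod_{v\ne\infty}\Gamma_v,\qquad \Psi_j=(1-q^{1-j}zr^{2j+1})\Psi,
\end{gather*}
the product being continued by Lemma \ref{euler} below. Define meromorphic functions of $s$ by
\begin{align*}
\mc M(s,g)&=\#\mc H_{g+1}\,\zeta_\A(2s){\rm P}(2s),\\
\mc M_j(s,g)&=\frac1{2j+1}\sum_{r^{2j+1}=q^{s+j-1}}\Psi_j(q^{-s},r)\Big(\frac q{r^2}\Big)^{g+1}\qquad(j\ge0).
\end{align*}
Thus $\mc M_j(s,g)=c_j(s,g)\,q^{(3-2s)g/(2j+1)}$, where $c_j$ is periodic in $g$ modulo $2j+1$. We shall see that
\begin{equation}\label{M0}
\mc M_0(s,g)=\frac{1-\kappa q^{-s}}{1-\kappa q^{s-1}}\,q^{(1-2s)g}\mc M(1-s,g).
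\end{equation}

\begin{thm}\label{main}
Let $\sigma={\rm Re}(s)\ge\frac12$, $\ep>0$ and $\theta=\max\{\frac56-\sigma,\frac47(1-\sigma),0\}$. Then
\[
\Sigma(s,g)=\sum_{|w_0|\le q^{-\theta-\ep}}Q_{w_0}(g)\,w_0^{-g}+O\big(q^{(\theta+\ep)g}\big).
\]
The sum is over the finitely many $w_0$ such that some $\pi\in\mc P$ equals $1$ at $(q^{-s},w_0)$. Each $Q_{w_0}$ is a polynomial whose degree is less than the number of such $\pi$.

The root of $q^2w_1=1$ contributes $\mc M(s,g)$, and the roots of $q^2w_1^{2j}w_2=1$ together contribute $\mc M_j(s,g)$, whenever these roots occur in the sum and satisfy no other equation $\pi=1$.
\end{thm}

The first consequence is the sharp form of the theorem of Bae and Jung.

\begin{cor}\label{sharp}
Let $\sigma_0<\frac32$. Uniformly for $\frac12\le\sigma\le\sigma_0$ and $g\ge1$,
\[
\Sigma(s,g)=\mc M(s,g)+\mc M_0(s,g)+O\big(gq^{(1-2\sigma/3)g}\big),
\]
the singularities of $\mc M+\mc M_0$ being removable. For no real $s\in[\frac12,\frac32)$ is the error $o(q^{(1-2s/3)g})$.
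\end{cor}

\begin{cor}\label{half}
We have
\begin{align*}
\Sigma(\tfrac12,g)={}&\#\mc H_{g+1}\,{\rm P}(1)\Big(g+1-\frac{\kappa}{\sqrt q-\kappa}+\frac2{\log q}\frac{{\rm P}'}{\rm P}(1)\Big)\\
&+q^{2g/3}Q_1(g)+q^{2g/5}Q_2(g)+q^{3g/8}Q_3(g)+O\big(q^{g/3+\ep g}\big).
\end{align*}
Here $Q_1,Q_2,Q_3$ are polynomials in $g$ whose coefficients are periodic modulo $3,5,8$ respectively. Their degrees are exactly $1$, exactly $2$, and at most $1$.
\end{cor}

\begin{cor}\label{one}
For $1\le\sigma<\frac32$,
\[
\Sigma(s,g)=\mc M(s,g)+\sum_{0\le j\le1/\ep}\mc M_j(s,g)+O(q^{\ep g}).
\]
If $s$ is real, then $c_j(s,\cdot)$ has nonzero mean for every $j\ge1$. For $\sigma\ge\frac32$ the formula holds without the sum over $j$.
\end{cor}

For $u\in\mc I_{g+1}$ the ideal class number of $K_u$ is $h_u=q^gL(1,\chi_u)$. So the case $s=1$ reads as follows.

\begin{cor}
For every $\ep>0$,
\[
\sum_{u\in\mc I_{g+1}}h_u=2{\rm P}(2)q^{3g+1}+\sum_{1\le j\le1/\ep}c_j(1,g)\,q^{g+g/(2j+1)}+O\big(q^{(1+\ep)g}\big).
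\]
\end{cor}

The other class number formulas in \cite[\S2.4]{BJ} give analogous expansions for $\mc F$ and $\mc F'$.

\begin{rem}
For $\frac12\le\sigma<1$ our expansion is not complete, and we do not claim that $\theta$ is optimal. Going further by this method appears to require a twisted fourth moment with a power saving. We also leave open whether $Q_3\ne0$.
\end{rem}

\section{Preliminaries}
In this section the data may depend holomorphically on parameters in a neighbourhood of a compact set. Hypotheses are then understood to be uniform, and the resulting functions are holomorphic in the parameters. The letter $\delta$ denotes a small positive number.

\subsection{Some auxiliary lemmas}
The first lemma is Estermann's classical device.

\begin{lem}\label{euler}
Let $E_v=1+\sum_\mu c_\mu\mu_v+O(q_v^{-1-\delta})$, where the sum is finite, $c_\mu\in\mathbb Z$ and $|\mu|\le q^{-\delta}$. Then $\prod_vE_v$ is an absolutely convergent product times finitely many factors $\zeta(\nu)^{\pm1}$, each $\nu$ being a product of numbers $\mu$. If all $|\mu|\le q^{-1/2-\delta}$, these factors may be taken to be $\prod_\mu\zeta(\mu)^{c_\mu}$.
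\end{lem}
\begin{proof}
Multiplication by $\prod_\mu(1-\mu_v)^{c_\mu}$ removes the terms of degree one in the $\mu_v$. Remove those of degree two in the same way, and so on. After finitely many steps $1+O(q_v^{-1-\delta})$ remains.
\end{proof}

We always continue Euler products in this way. Since $|\nu|<1$, only the factors $1-q\nu$ can give poles.

\begin{lem}\label{power}
\begin{enumerate}
\item The set on which a power series converges absolutely is logarithmically convex.
\item Let a power series in $(x,t)$ converge absolutely for $|x|\le\alpha$ and small $t$. Suppose that for $|x|=\alpha$ it continues holomorphically to $|t|\le\beta$, with a bound independent of $x$. Then it converges absolutely for $|x|<\alpha$, $|t|<\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Use H\"older's inequality for (1). For (2), apply Cauchy's estimate first in $t$ and then in $x$.
\end{proof}

A \emph{weight} is a family of complex triples $F=(A_v,B_v,R_v)_v$ which for $v\ne\infty$ depend only on $d_v$. For $u\in\mc X$ put
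\[
F(u)=\prod_{\chi_u(v)\ne0}\big(A_v+B_v\chi_u(v)\big)\prod_{\chi_u(v)=0}R_v,
\]
the places being grouped by degree. Define
\[
S(F;w)=\frac12\sum_{n(u)\ge1}F(u)w^{n(u)},\qquad C(F)=\frac12\sum_\pm\prod_v\big(A_v+(\pm1)_vB_v\big).
\]
Thus $C(F)$ consists of the two missing terms $u=0,\xi$.

\begin{lem}\label{lind}
If $A_v=1+O(q_v^{-1-\delta})$, $B_v=O(q_v^{-1/2-\delta})$ and $R_v=O(1)$, then $S(F;w)$ converges absolutely for $|w|<q^{-2}$.
\end{lem}
\begin{proof}
Let $n=n(u)\ge1$. By Weil's theorem, $\sum_{d_v=d}\chi_u(v)\ll\min(q^d,nq^{d/2})$. So for $d$ larger than a constant, the logarithm of the product over the unramified places of degree $d$ is
\[
\ll q^{-\delta d}+q^{-(1/2+\delta)d}\min(q^d,nq^{d/2}).
\]
The sum of this over $d$ is $O(n^{1-2\delta})$. There are $o(n)$ ramified places. Hence $F(u)\ll q^{\ep n}$, and there are $O(q^{2n})$ elements with $n(u)=n$.
\end{proof}

\subsection{A character sum}
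For an effective divisor $\mf n=\sum\mf n(v)v$, the $u\in\mc X$ with $e(u,v)\le\mf n(v)$ for all $v$ form a group $\mc X_{\mf n}$ of order $2q^{\deg\mf n}$. For a square-free effective divisor $\mf f$ put $\chi_u(\mf f)=\prod_{v|\mf f}\chi_u(v)$.

Suppose that $\mf f\ne0$ has even degree, and let $f$ be the product of its finite primes. Then ${\rm ord}_vf$ is odd exactly when $v|\mf f$. At these places $df/f$ has a simple pole with residue $1$. At every other place it is regular of even order, because the derivative of a power series in characteristic $2$ contains only even powers. Hence
\begin{equation}\label{div}
{\rm div}(df/f)=2\mf b-\mf f,\qquad \deg\mf b=\tfrac12\deg\mf f-1,
\end{equation}
with $\mf b=\mf b_{\mf f}$ effective and prime to $\mf f$. The next lemma rests on Schmid's residue formula for the Artin--Schreier symbol, which we use in the form of the residue theorem.

\begin{lem}\label{orth}
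Let $\mf f$ be square-free and prime to $\mf n$. The sum $\frac12\sum_{u\in\mc X_{\mf n}}\chi_u(\mf f)$ equals $q^{\deg\mf n}$ if $\mf f=0$, or if $\mf f\ne0$ has even degree and $\mf n\le\mf b_{\mf f}$. Otherwise it vanishes.
\end{lem}
\begin{proof}
The map $u\mapsto\chi_u(\mf f)$ is a character of $\mc X_{\mf n}$. If $\deg\mf f$ is odd, it is $-1$ at $\xi$. If $\mf f\ne0$ has even degree, the residue theorem gives
\[
\sum_{v|\mf f}{\rm Tr}\,u(v)=\sum_{v|\mf n}{\rm Tr}\,{\rm res}_v(u\,df/f).
\]
When $\mf n\le\mf b$, all residues on the right vanish. When $\mf n(v)>\mf b(v)$ for some $v$, take $u\in\mc X_{\mf n}$ whose only pole is at $v$ and has order $2\mf b(v)+1$. Its leading coefficient can be chosen so that the right side is $1$.
\end{proof}

\subsection{The functional equation in $w$}
For $|w|<1$, the \emph{coordinates of $F$ at $w$} are
\[
M_v=\frac{A_v-w_vR_v}{1-w_v},\qquad G_v=\frac{B_v}{1-w_v},\qquad K_v=\frac{A_v-R_v}{1-w_v}.
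\]
They determine $F$, since $(A_v,B_v,R_v)=(M_v-w_vK_v,\ (1-w_v)G_v,\ M_v-K_v)$. Put
\begin{align*}
U(F;w)&=\frac{1-w}{1-q^2w}\prod_v\big(M_v-(qw)_vK_v\big),\\
N(M,G,K;x)&=\sum_{\mf f}\prod_{v|\mf f}G_v\prod_{v\nmid\mf f}\Big(M_v+(M_v-K_v)\sum_{i=1}^{\mf b_{\mf f}(v)}x_v^i\Big),
\end{align*}
where $\mf f$ runs over the nonzero square-free effective divisors of even degree.

\begin{lem}\label{dual}
\begin{enumerate}
\item If $A_v-1$ and $B_v$ are $O(q_v^{-1-\delta})$, $R_v=O(1)$ and $|w|<q^{-2}$, then
\begin{equation}\label{SN}
S(F;w)+C(F)-U(F;w)=\zeta(w)^{-1}N(M,G,K;qw).
\end{equation}
\item If $M_v=1+O(q_v^{-1-\delta})$, $G_v=O(q_v^{-3})$ and $K_v=O(1)$, then $N$ converges absolutely for $|x|\le q^2$.
\item If $r^2=x$, then term by term
\[
N(M,G,K;x)=x^{-1}N(M,\ r_vG_v,\ x_vK_v;\ x^{-1}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) With $e=e(u,v)$, the factor at $v$ of $\zeta(w)F(u)w^{n(u)}$ is
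\[
\big(M_v+G_v\chi_u(v)\big)\mathbf 1_{e=0}+R_v\sum_{i\ge1}w_v^i\mathbf 1_{e\le i}.
\]
Multiplying out and summing over $u$, we get the absolutely convergent expansion
\[
\zeta(w)(S+C)=\sum_{(\mf f,\mf n)=1}w^{\deg\mf n}\prod_{v|\mf f}G_v\prod_{v|\mf n}R_v\prod_{v\nmid\mf f,\ v\nmid\mf n}M_v\cdot\frac12\sum_{u\in\mc X_{\mf n}}\chi_u(\mf f).
\]
By Lemma \ref{orth}, the terms with $\mf f\ne0$ give $N(M,G,K;qw)$. Those with $\mf f=0$ give $\zeta(qw)\prod_v(M_v-(qw)_vK_v)=\zeta(w)U$.

(2) By \eqref{div} and the divisor bound, each term is $O(q^{(\ep-2)\deg\mf f})$.

(3) For $c\ge0$ we have
\[
M_v+(M_v-K_v)\sum_{i=1}^cx_v^i=x_v^c\Big(M_v+(M_v-x_vK_v)\sum_{i=1}^cx_v^{-i}\Big),
\]
and $x^{\deg\mf b}=x^{-1}r^{\deg\mf f}$ by \eqref{div}.
\end{proof}

Given $r$ with $r^2=qw$, put
\[
w^\vee=\frac1{q^2w},\qquad \gamma(w)=\frac{\zeta(w^\vee)}{qw\,\zeta(w)}=\frac{q^2w(1-w)}{1-q^2w}.
\]
Let $F^\vee$ be the weight whose coordinates at $w^\vee$ are $(M_v,r_vG_v,r_v^2K_v)$.

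If $A_v-1$, $B_v$ and $R_v-1$ are all $O(q_v^{-3})$, then \eqref{SN} continues $S(F;\cdot)$ to the unit disc, with no pole other than $q^{-2}$. If they are all $O(q_v^{-4})$ and $q^{-2}<|w|<1$, this applies to both $F$ and $F^\vee$. In that case Lemma \ref{dual}(3) gives
\begin{equation}\label{FEw}
S(F;w)+C(F)-U(F;w)=\gamma(w)\big(S(F^\vee;w^\vee)+C(F^\vee)-U(F^\vee;w^\vee)\big).
\end{equation}

\subsection{Continuation to the unit disc}
\begin{prop}\label{key}
Let $\rho_0<1$. Suppose that $A_v=1+O(q_v^{-1-\delta})$ and
\[
B_v=\sum_\mu c_\mu\mu_v+O(q_v^{-2-\delta}),\qquad A_v-R_v=\sum_\lambda c'_\lambda\lambda_v+O(q_v^{-2-\delta}),
\]
with finite sums, integer coefficients, and $|\mu|,|\lambda|\le q^{-1-\delta}$. For sufficiently large $j_0$ put
\[
D=\prod_\mu\prod_{j=0}^{j_0}(1-q^3\mu^2w^{2j+1})^{|c_\mu|}.
\]
Then the following hold for $|w|\le\rho_0$.
\begin{enumerate}
\item $U(F;w)$ becomes holomorphic after multiplication by $1-q^2w$ and finitely many factors $1-q\nu$. Each $\nu$ is a product of terms $q\lambda w^{j+1}$ with $j\ge0$.
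\item $D\cdot(S-U)$ is holomorphic.
\item For $|w|>q^{-1}$, the function $D\cdot(S-U-\gamma(w)C(F^\vee))$ is holomorphic and vanishes wherever $D$ does.
\end{enumerate}
\end{prop}
\begin{proof}
Expand $(1-w_v)^{-1}$ as far as $w_v^{j_0}$. With errors $O(q_v^{-2-\delta})$, this gives
\[
G_v=\sum_{\mu,j}c_\mu(\mu w^j)_v,\qquad K_v=\sum_{\lambda,j}c'_\lambda(\lambda w^j)_v.
\]
Also $M_v=A_v+w_vK_v=1+O(q_v^{-1-\delta})$. So (1) follows from Lemma \ref{euler}.

Now regard $w$ as one of the parameters, and introduce new variables $x,t$. Put
\[
D_1=\prod_{\mu,j}(1-q^2xt^2\mu^2w^{2j})^{|c_\mu|},\qquad H(x,t)=D_1\,N(M,\ t_vG_v,\ K;\ x).
\]
The power series $H$ converges for $|x|\le q^{1+\delta}$ and small $t$. Let $\varrho^2=x$, $\omega=1/(qx)$ and
\[
F'=\big(M_v-q_v^{-1}K_v,\ (1-\omega_v)(\varrho t)_vG_v,\ M_v-x_vK_v\big).
\]
For $q<|x|\le q^{1+\delta}$ and small $t$, parts (3) and (1) of Lemma \ref{dual} give
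\begin{equation}\label{H}
H=H_0+D_1x^{-1}\zeta(\omega)\big(S(F';\omega)-U(F';\omega)\big),\qquad H_0=D_1x^{-1}\zeta(\omega)C(F').
\end{equation}

Let $|t|\le q^{\delta/4}$. Then $|\varrho t\mu|\le q^{-1/2-\delta/4}$, $x_vK_v=O(1)$ and $|\omega|<q^{-2}$. Hence $S(F';\omega)$ is holomorphic by Lemma \ref{lind}. So is $U(F';\omega)$, whose Euler product is $\prod_vR_v$. By Lemma \ref{euler}, the two products in $C(F')$ are $\prod_{\mu,j}\zeta(\pm\varrho t\mu w^j)^{c_\mu}$ times absolutely convergent products. Thus $H_0$ is holomorphic, and this remains true in the larger range $1<|x|\le q^{1+\delta}$.

By Lemma \ref{power}(2), $H$ is holomorphic for $|x|<q^{1+\delta}$ and $|t|<q^{\delta/4}$. For small $w$, \eqref{SN} says that
\[
D\cdot(S+C-U)=\zeta(w)^{-1}H(qw,1).
\]
Since $C(F)$ converges absolutely, (2) follows.

Finally, $\zeta(w)^{-1}H_0(qw,1)=D\gamma(w)C(F^\vee)$. Suppose that $|w|>q^{-1}$ and $D=0$. Then $D_1$ vanishes along the curve $x=qw/t^2$. Consider $H-H_0$ on this curve, in the annulus of $t$ given by $|t|<q^{\delta/4}$ and $1<|x|<q^{1+\delta}$. By \eqref{H} it vanishes where $|x|>q$. Hence it vanishes on the whole annulus, and in particular at $t=1$. This proves (3).
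\end{proof}

\section{Proofs of the main results}
From now on $F$ is the weight $(1,z_v,1-z_v^2)$ at the finite places. At $\infty$ it is $(0,0,2)$ if $\kappa=0$ and $(1,\kappa,0)$ otherwise. Then
\[
Z(z,w)=(1-qz^2)^{-1}S(F;w).
\]
Write $r^2=qw$ and $\eta=rz$, so that $w_2=\eta^2$. For $v\ne\infty$ the definitions give
\begin{equation}\label{Fdual}
A_v^\vee=1+\frac{\eta_v^2(q_v^{-1}-w_v^\vee)}{1-w_v},\quad
B_v^\vee=\frac{\eta_v(1-w_v^\vee)}{1-w_v},\quad
R_v^\vee=1-\frac{\eta_v^2(1-q_v^{-1})}{1-w_v}.
\end{equation}
Thus $A_v^\vee+B_v^\vee=\Gamma_v$, while $A_\infty^\vee+B_\infty^\vee=\phi(r)/(1-w)$. Hence
\begin{equation}\label{CPsi}
(1-qz^2)^{-1}\gamma(w)C(F^\vee)=\tfrac12\big(\Psi(z,r)+\Psi(z,-r)\big).
\end{equation}

\subsection{The first region}\label{first}
For $|z|<q^{-1}$, Proposition \ref{key} applies to $F$ with the single number $\mu=z$ and no $\lambda$. Since $q^3z^2w^{2j+1}=q^2w_1^{2j}w_2$, it shows that $\Pi Z$ is holomorphic for $|z|<q^{-1}$, $|w|<1$.

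\subsection{The second region: a twisted third moment}\label{second}
Let $\ep>0$ be small. Put $\tau=\frac29+\ep$ and $\rho=q^{-\tau}$, so that $\rho^9<q^{-2}$ and $q^{-1}<\rho^4$. Our parameter set is
\[
\Omega=\{(r,\eta):|w|=\rho,\ |\eta|\le\rho\}.
\]
On $\Omega$ we have $|z|^2\le\rho/q$.

Give $\eta,w,q^{-1},w^\vee$ the degrees $1,1,4,4$, so that a monomial of degree $m$ is bounded by $\rho^m$ on $\Omega$. We write $[5]$ for any power series in $\eta_v,w_v,q_v^{-1},w_v^\vee$ that converges near the origin, has integer coefficients independent of $v$, and has only terms of degree at least $5$. On $\Omega$ such a series is $O(q_v^{-10/9})$. These expansions are needed only for large $d_v$; every individual local factor below is holomorphic on $\Omega$.

Put $V_v=(1-\eta_v^2)(1-\eta_v^2w_v)(1-\eta_v^2w_v^2)^2$. Then
\[
V=\prod_vV_v=\zeta(\eta^2)^{-1}\zeta(\eta^2w)^{-1}\zeta(\eta^2w^2)^{-2}
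\]
is a polynomial divisible by $1-qw_1w_2$. Define a weight $F^\flat$ by
\[
A_v^\flat\pm B_v^\flat=V_v^{-1}(A_v^\vee\pm B_v^\vee)\prod_{i=0}^2(1\mp\eta_vw_v^i),\qquad R_v^\flat=V_v^{-1}R_v^\vee.
\]
From \eqref{Fdual} we find
\begin{align*}
V_vA_v^\flat&=1-\eta_v^2(1+w_v+2w_v^2)+[5]=V_v+[5],\\
V_vB_v^\flat&=\eta_vw_v^3+\eta_v^3w_v+[5],\\
V_vR_v^\flat&=1-\eta_v^2(1+w_v+w_v^2)+[5].
\end{align*}
Therefore
\begin{equation}\label{flat}
A_v^\flat=1+[5],\qquad B_v^\flat=\eta_vw_v^3+\eta_v^3w_v+[5],\qquad A_v^\flat-R_v^\flat=-\eta_v^2w_v^2+[5].
\end{equation}
In particular,
\begin{equation}\label{fact}
\prod_v(A_v^\vee+B_v^\vee)=V\,\zeta(\eta)\zeta(\eta w)\zeta(\eta w^2)\zeta(\eta w^3)\zeta(\eta^3w)\prod_v(1+[5]).
\end{equation}

\begin{prop}\label{third}
The function $(1-q^2z^2)\,\Pi\,S(F^\vee;w^\vee)$, defined initially for small $\eta$, continues holomorphically to $\Omega$.
\end{prop}
\begin{proof}
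Let $F^t=(A_v^\flat,\ t_vB_v^\flat,\ A_v^\flat-t_v(A_v^\flat-R_v^\flat))$. Consider the power series in five independent variables
\[
\mc S(y_0,y_1,y_2,t,\omega)=\frac12\sum_{n(u)\ge1}\omega^{n(u)}F^t(u)\prod_{i=0}^2\mc L^*(y_i,\chi_u).
\]
It is the series $S$ of the weight with the same $R_v$ as $F^t$ and with
\[
A_v\pm B_v=(A_v^\flat\pm t_vB_v^\flat)\prod_{i}\big(1\mp (y_i)_v\big)^{-1}.
\]
For small $\eta$ and $\omega$ we have $S(F^\vee;\omega)=V\mc S(\eta,\eta w,\eta w^2,1,\omega)$, and this identity persists under continuation in $\omega$. So we must continue $\mc S$ to a polydisc containing the points
\begin{equation}\label{slice}
(y_0,y_1,y_2,t,\omega)=(\eta,\eta w,\eta w^2,1,w^\vee),\qquad(r,\eta)\in\Omega.
\end{equation}
We label a polydisc by the values of $-\log_q$ on $(|y_0|,|y_1|,|y_2|,|t|\rho^4,|\omega|)$ at its distinguished boundary. The label required is $(\tau,2\tau,3\tau,4\tau,2-\tau)$.

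\emph{Step 1: two polydiscs.} By \eqref{flat} and Lemma \ref{lind}, $\mc S$ is holomorphic in the open polydisc $(\frac12,\frac12,\frac12,\frac12,2)$.

Next take the polydisc obtained by adding $\ep/100$ to each entry of $(1,1,1,1,0)$. There $A_v=1+O(q_v^{-1-\delta})$ and, with errors $O(q_v^{-2-\delta})$,
\[
B_v=\sum_i(y_i)_v+t_vB_v^\flat,\qquad A_v-R_v=t_v(A_v^\flat-R_v^\flat).
\]
Truncate the series in \eqref{flat}. Let $\mu$ and $\lambda$ run over the monomials retained in $B^\flat$ and in $A^\flat-R^\flat$ respectively. Then Proposition \ref{key} applies, with the numbers $y_i$, $t\mu$ in its first sum and $t\lambda$ in its second.

\emph{Step 2: symmetry.} For $J\subset\{0,1,2\}$ put $\omega_J=\omega\prod_{i\in J}qy_i^2$. Let $\iota_J$ be the substitution $\omega\mapsto\omega_J$, $y_i\mapsto1/(qy_i)$ for $i\in J$. By \eqref{FE}, $\iota_J$ permutes the terms of $\omega^{-1}\mc S$.

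Note that $q^3y_i^2\omega=q^2\omega_{\{i\}}$. So the denominator from Step 1 divides a polynomial $\Delta$, invariant under all $\iota_J$, whose factors are:
\begin{enumerate}
\item[(a)] $1-q^2\omega_J$, once for each $J$;
\item[(b)] $1-q^3t^2\mu^2\omega_J^{2j+1}$, with multiplicity $|c_\mu|$, where $c_\mu$ is the coefficient of $\mu$ in $B^\flat$;
\item[(c)] factors $1-q^2\omega_{J'}\omega_J^{2j}$ with $j\ge1$;
\item[(d)] factors $1-q\nu$, where $\nu$ is a product of terms $qt\lambda\omega_J^{j+1}$.
\end{enumerate}
Apply $\iota_J$ for $J=\{0\}$, $\{0,1\}$ and $\{0,1,2\}$. We see that the power series $\Delta\mc S$ converges absolutely, uniformly on $\Omega$, at labels whose entries are within $\ep/10$ of those of
\[
(\tfrac12,\tfrac12,\tfrac12,\tfrac12,2),\quad(1,1,1,1,0),\quad(0,1,1,1,1),\quad(0,0,1,1,2),\quad(0,0,0,1,3).
\]
Let $b=\frac29-\frac\ep4$. The combination of these five labels with coefficients $b,1-4b,b,b,b$ is
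\[
\big(\tfrac29+\tfrac{7\ep}8,\ \tfrac49+\tfrac{5\ep}8,\ \tfrac69+\tfrac{3\ep}8,\ \tfrac89+\tfrac\ep8,\ \tfrac{16}9-2\ep\big).
\]
Each entry is smaller than the required one by at least $\ep/8$. By Lemma \ref{power}(1), $\Delta\mc S$ is holomorphic on a polydisc containing the points \eqref{slice}.

\emph{Step 3: the zeros of $\Delta$.} At the points \eqref{slice} we have the following values.
\[
\begin{array}{c|cccc}
J&\emptyset&\{0\}&\{1\}&\{2\}\\
q^2\omega_J&w^{-1}&q^2z^2&qw_1w_2&qw_1^3w_2\\[2pt]\hline
J&\{0,1\}&\{0,2\}&\{1,2\}&\{0,1,2\}\\
q^2\omega_J&q^2w_1w_2^2&q^2w_1^3w_2^2&q^2w_1^5w_2^2&q^3w_1^5w_2^3
\end{array}
\]
Recall that $|w_1|=\rho$ and $|w_2|\le\rho^2$. The factors (a) with $J=\emptyset,\{2\},\{1,2\}$ do not vanish on $\Omega$. The one with $J=\{1\}$ divides $V$. The others are $1-q^2z^2$ and three distinct factors of $\Pi$.

The table also shows that $|\omega_J|\le\rho^5$ for all $J$, and that $|q^2\omega_J|\le q\rho$ for $J\ne\{0,1\}$. Moreover $|\mu|,|\lambda|\le\rho^4$. So the monomials in (c) are at most $q^2\rho^{15}<1$ in absolute value, and those in (d) are at most $q^2\rho^9<1$. Those in (b) are at most $q^2\rho^9<1$ if $J\ne\{0,1\}$, and at most $q^3\rho^{15}<1$ if $j\ge1$ or $\deg\mu\ge5$.

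There remains the case $J=\{0,1\}$, $j=0$, $\mu\in\{\eta w^3,\eta^3w\}$, in which $c_\mu=1$. It gives $1-q^3w_1^7w_2^3$ and $1-q^3w_1^3w_2^5$, which are two further factors of $\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}\label{pfcont}
The identity \eqref{FEw} holds for $|w|=\rho$ and $|z|\le q^{-4}$. Proposition \ref{third} continues one of its terms to $\Omega$, and the others are treated as follows.

The function $(1-q^2z^2)C(F)$ is a polynomial. The Euler product in $U(F^\vee;w^\vee)$ is $\prod_vR_v=R_\infty(1-qz^2)$. The one in $U(F;w)$ is $\prod_vR_v^\vee=V\zeta(\eta^2w^2)\prod_v(1+[5])$, which is holomorphic on $\Omega$. By \eqref{fact}, a denominator for $C(F^\vee)$ is
\[
(1-q^2w_1^2w_2^3)\prod_{j=0}^3(1-q^2w_1^{2j}w_2),
\]
and this divides $\Pi$. Since $1-qz^2\ne0$ on $\Omega$, we conclude that $(1-q^2z^2)\Pi Z$ continues holomorphically to $\Omega$.

By \S\ref{first} and Lemma \ref{power}(2), this function is holomorphic for $|z|^2<\rho/q$, $|w|<\rho$. It vanishes on $z=\pm q^{-1}$ for small $w$, because the series defining $Z$ converges there. Hence it vanishes on these lines for all $w$, and $\Pi Z$ is holomorphic in the same bidisc.

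Put $Z^*=Z/(w(1-\kappa z))$. By \eqref{FE}, the power series $\Pi Z^*$ is invariant under $(z,w)\mapsto(1/(qz),qz^2w)$, which exchanges $w_1$ and $w_2$. Its monomials are $z^iw^g$ with $0\le i\le2g$, and
\[
|z^iw^g|=q^{-i/2}|w_1|^{g-i/2}|w_2|^{i/2}.
\]
Consider the set of $(a_1,a_2)$ such that $\Pi Z^*$ converges absolutely when $|w_1|=q^{-a_1}$ and $|w_2|=q^{-a_2}$. It is convex, symmetric, and stable under increasing either entry. The two regions show that its closure contains $(0,1)$ and $(\frac29,\frac49)$. It therefore contains all points with
\[
a_1,a_2>0,\qquad 5a_1+2a_2>2,\qquad 3a_1+3a_2>2,\qquad 2a_1+5a_2>2.
\]
These are the inequalities defining $\mc D$. \qed

\subsection{Proof of Theorem \ref{main}}\label{res}
For $z=q^{-s}$ with $\sigma\ge\frac12$, the section of $\mc D$ is the disc $|w|<q^{-\theta}$. Integrating $Zw^{-g-2}$ over a circle slightly larger than $|w|=q^{-\theta-\ep}$ gives the expansion. It remains to identify the residues, and we first assume that $1<\sigma<\frac32$.

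By Proposition \ref{key}, the pole at $w=q^{-2}$ comes from $U(F;w)$. At this point $R_v^\vee=1-z_v^2/(q_v+1)$ for $v\ne\infty$, and $(1-w)R_\infty^\vee=q^{-2g-2}\#\mc H_{g+1}$. So the pole contributes $\mc M(s,g)$.

The roots $w_0$ of $q^3z^2w^{2j+1}=1$ satisfy $q^{-1}<|w_0|<1$ and are simple zeros of $D$. By Proposition \ref{key}(3) and \eqref{CPsi}, $Z$ has the same residue at $w_0$ as $\frac12(\Psi(z,r)+\Psi(z,-r))$. By Lemma \ref{euler}, the pole of $\Psi$ comes from the factor $\zeta(\eta w^j)$. Exactly one square root $r_0$ of $qw_0$ satisfies $q\eta w^j=q^{1-j}zr^{2j+1}=1$. Since $dw/w=2\,dr/r$, the contribution of $w_0$ is
\[
-\mathop{\rm Res}_{r=r_0}\Psi(z,r)\Big(\frac q{r^2}\Big)^{g+1}\frac{dr}r=\frac{\Psi_j(z,r_0)}{2j+1}\Big(\frac q{r_0^2}\Big)^{g+1}.
\]
These contributions add up to $\mc M_j(s,g)$.

Each of these roots is a holomorphic function $w_0(s)$. By convexity, the $s$ with $(q^{-s},w_0(s))\in\mc D$ form a vertical strip or a half-plane. The residue is meromorphic in $s$ there, so the formulas extend by analytic continuation. The symmetry of $Z^*$ exchanges the poles $q^2w_1=1$ and $q^2w_2=1$, which gives \eqref{M0}. \qed

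\subsection{Proofs of the corollaries}
We begin with the formulas. If $\sigma\ge1$, then $|w_2|<q^{-1}$ for $|w|<1$. So only $q^2w_1$ and the $q^2w_1^{2j}w_2$ can equal $1$, and the latter only when $\sigma<\frac32$. Their roots lie on distinct circles. This gives the formulas in Corollary \ref{one}.

If $s=\frac12$, then $w_1=w_2$. The equations with roots in $|w|<q^{-1/3}$ are $q^2w=1$, $q^2w^3=1$, $q^2w^5=1$ and $q^3w^8=1$. They occur $2,2,4,2$ times respectively. The first contributes the limit of $\mc M+\mc M_0$ as $s\to\frac12$. This gives Corollary \ref{half}, apart from the exact degrees.

For Corollary \ref{sharp}, put $m=3-2\sigma$. Let $Z_1$ be $Z$ minus its principal parts at the roots of $q^2w_1=1$ and $q^2w_2=1$. The subtracted function is a Cauchy integral over $|w|=q^{-m/2}$, so it is holomorphic in $z$ even when the two poles meet. We have $\theta\le m/6$, and every $\pi$ of degree at least $5$ in $w$ has its roots in $|w|\ge q^{-m/5}$. By compactness,
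\[
(1-q^2w_1^2w_2)(1-q^2w_1w_2^2)Z_1
\]
is uniformly bounded for $|w|\le q^{-m/4}$. The two displayed factors have their zeros in $|w|\ge q^{-m/3}$. Expanding their inverses as geometric series shows that the coefficient of $w^{g+1}$ in $Z_1$ is $O(gq^{mg/3})$.

We turn to the nonvanishing. Let $s\in[\frac12,\frac32)$ be real, $j\ge1$ and $q\eta w^j=1$. Then $1<|r|<\sqrt q$, so $\phi(r)\ne0$. If $r>0$, then $\Gamma_v>1$ for all $v$. Recall that an absolutely convergent product of nonzero factors is nonzero.

\emph{The case $s\ge1$.} Here $|\eta|<q^{-1/2}$. By Lemma \ref{euler}, $\prod\Gamma_v$ is a finite product $\prod_i\zeta(\eta w^i)$ times an absolutely convergent product. So $\Psi_j\ne0$ at the positive root $r$. This says that $c_j(s,\cdot)$ has nonzero mean.

\emph{The case $\frac12<s<1$, $j=1$.} The last product in \eqref{fact} contains no pure power of $\eta_v$, because $A_v^\vee+B_v^\vee=1+\eta_v=V_v/(1-\eta_v)$ when the other three variables are set to zero. It therefore converges absolutely near every point with $|\eta|\le q^{-1/5}$ and $q^{-1}\le|w|\le q^{-1/3}$. At the positive root we have $\eta=q^{-2s/3}$ and $w=q^{2s/3-1}$. So \eqref{fact} shows that $\Psi_1\ne0$ unless $q\eta^2=1$, that is, unless $s=\frac34$.

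For $s=\frac34$ take instead $r=\varpi q^{1/4}$ with $\varpi=e^{2\pi i/3}$. Then $q\eta^2\ne1$, and
\[
(1-w_v)\Gamma_v=1-q_v^{-5/2}+(\varpi_v-\varpi_v^2)q_v^{-1/2}
\]
has positive real part. So again $\Psi_1\ne0$. Thus for every real $s\in(\frac12,\frac32)$ the function $Z$ has a pole on $|w|=q^{2s/3-1}$, and the error in Corollary \ref{sharp} is not $o(q^{(1-2s/3)g})$.

\emph{The case $s=\frac12$.} Let $j\in\{1,2\}$ and $q^2w_0^{2j+1}=1$. Near $(q^{-1/2},w_0)$ we may use $w_1,w_2$ as coordinates and write
\[
Z^*=h(w_1,w_2)\prod_{i=1}^{2j}\big(1-q^2w_1^{2j+1-i}w_2^i\big)^{-1},
\]
with $h$ holomorphic and symmetric. Restrict to the curve $q^2w_1^{2j}w_2=1$, parametrized by $s$. On it, each of the other $2j-1$ factors has a simple zero at $s=\frac12$.

By \eqref{fact}, $\Psi_j$ has a pole of order at most $j$ at $s=\frac12$. One order comes from $(1-qz^2)^{-1}$. For $j=2$ a second comes from $\zeta(\eta^3w)$, since $q\eta^3w=qz^2$ on the curve. At the positive root $V\ne0$, so the order is exactly $j$. Hence $h$ vanishes along the curve to order at least $j-1$, and to order exactly $j-1$ when $w_0>0$.

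For $j=1$ and $w_0>0$, it follows that $Z(q^{-1/2},w)$ has a double pole at $w_0$. For $j=2$ we have $h(w_0,w_0)=0$, and by symmetry the linear part of $h$ is $c(w_1+w_2-2w_0)$, with $c\ne0$ when $w_0>0$. So on the diagonal the poles have order at most $3$, and the positive one has order exactly $3$. Therefore $\deg Q_1=1$ and $\deg Q_2=2$. This also gives the case $s=\frac12$ of the last assertion of Corollary \ref{sharp}. \qed

\section{Odd characteristic}\label{S5}
Let $q$ be odd and $\mc X=k^\times/k^{\times2}$. Let $\chi_u$ be the character of $k(\sqrt u)$, let $\mf d_u$ be the sum of its ramified places, and put $n(u)=\frac12\deg\mf d_u$. Define $\mc I,\mc F,\mc F'$ by the value of $\chi_u(\infty)$, as before.

Then $\mc F_{g+1}$ is the set of monic square-free polynomials of degree $2g+2$. Scaling $T$ by a nonsquare shows that the sum over $\mc I_{g+1}$ is twice the sum over monic square-free polynomials of degree $2g+1$.

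\begin{thm}\label{odd}
Theorems \ref{cont} and \ref{main} and their corollaries hold for odd $q$, with the same $\mc M$ and $\mc M_j$.
\end{thm}
\begin{proof}
The characteristic was used only in Lemma \ref{dual} and in the formula for $U$. Each square-free effective divisor of even degree equals $\mf d_u$ for exactly two classes $u$. By Hilbert reciprocity, $\chi_u(\mf d_f)=\chi_f(\mf d_u)$ when $\mf d_u$ and $\mf d_f$ are coprime. Put $w=a^2$. Under the hypotheses of Lemma \ref{dual}(1), multiplying out gives
\[
S+C=\frac12\sum_{f\in\mc X}\prod_{v|\mf d_f}B_v\prod_{v\nmid\mf d_f}\big(A_v+a_v\chi_f(v)R_v\big)=\frac1{2\zeta(w)}\sum_{f\in\mc X}\Phi_f(a),
\]
where
\[
\Phi_f(a)=\mc L^*(a,\chi_f)\prod_{v|\mf d_f}G_v\prod_{v\nmid\mf d_f}\big(M_v-a_v\chi_f(v)K_v\big).
\]
For the two constant classes $f$, the factor $\mc L^*$ is $\zeta(\pm a)$. Redefine
\[
N(M,G,K;qa^2)=\frac12\sum_{n(f)\ge1}\Phi_f(a),\qquad U(F;w)=\frac1{2\zeta(w)}\sum_{n(f)=0}\Phi_f(a).
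\]
Both are even in $a$, and \eqref{SN} holds. Lemma \ref{dual}(3) follows from \eqref{FE}, since $a_vK_v$ is unchanged by $(a,K_v)\mapsto(1/(qa),x_vK_v)$.

As $|\mc L^*(a,\chi_f)|\le(1+\sqrt q|a|)^{2n(f)}$, Lemma \ref{dual}(2) holds under the extra condition $a_vK_v=O(q_v^{-1-\delta/2})$. This condition is met in the derivation of \eqref{FEw} and in the proof of Proposition \ref{key}. It is also met on $\Omega$ by the weight of \S\ref{pfcont}, for which $M_v-1$ and $K_v$ are $O(|z_v|^2)$.

Consequently, wherever $U$ occurs in the proofs, its Euler products converge absolutely. Its only possible pole is then a simple one at $w=q^{-2}$, with principal part
\[
\frac{1-q^{-2}}{1-q^2w}\prod_v(M_v-q_v^{-1}K_v),
\]
the product being evaluated at $w=q^{-2}$. This is the same as in even characteristic, and the rest of the argument is unchanged.
\end{proof}

\begin{rem}
For odd $q$, the term $q^{2g/3}Q_1(g)$ is the secondary term of \cite{Ju26a,Ju26b}. At $s=1$, a formula of Andrade and Jung recorded in \cite[\S1]{AM} has one secondary term, of order $q^{g/3}$, and remainder $O(q^{\ep g})$. Theorem \ref{odd} shows that such a remainder also requires the terms of orders $q^{g/5},q^{g/7},\dots$.
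\end{rem}

\end{document}
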